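\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SAT}{\mathit{SAT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Est}{\mathtt{Estimate}}
\newcommand{\Probe}{\mathtt{Probe}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof for Testing Read-Once Formula Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fischer, Goldhirsh and Lachish showed that satisfaction of a known Boolean read-once formula with bounded arity gates can be tested with a number of queries independent of the formula size, and that this fails over larger alphabets. We give a short, self-contained proof of all four parts of their main theorem, each in a stronger form. For arbitrary Boolean gates of arity at most $k$, one algorithm with $(k/\epsilon)^{O(k/\epsilon)}$ queries is both a distance estimator and a $1$-sided test. For And/Or formulas, a procedure that makes at most one query in expectation gives a test with $O(\epsilon^{-2})$ queries, in place of a quasipolynomial number. Finally, a single monotone gate on three letters, the average rounded down, replaces both the $4$-valued and the $5$-valued untestable constructions.
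\end{abstract}

\section{Introduction}

In {\em Property Testing} a randomized algorithm reads a few letters of its input, and has to tell inputs that have a given property from inputs in which an $\epsilon$ fraction of the letters must be changed to obtain it. A property is {\em testable} if the number of letters read can be bounded in terms of $\epsilon$ alone. The area originates in the work of Blum, Luby and Rubinfeld~\cite{BLR}, Rubinfeld and Sudan~\cite{RS}, and Goldreich, Goldwasser and Ron~\cite{GGR}.

In the {\em massively parametrized} setting, surveyed in~\cite{NewmanSurvey}, the property is specified by a large object that the algorithm knows in full, and one asks which such objects guarantee testability. Newman~\cite{Newman} proved that oblivious read-once branching programs of bounded width do. Read-twice CNF formulas do as well~\cite{HLNT}, whereas a $3$-CNF formula may require linearly many queries~\cite{BHR}.

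Read-once formulas were treated by Fischer, Goldhirsh and Lachish~\cite{FGL,FGLjournal}. Their main theorem has four parts.
\begin{itemize}
\item[(a)] Boolean formulas with gates of arity at most $k$ have a $1$-sided test with $\exp(\poly(\epsilon^{-1}))$ queries, where the degree of the polynomial is linear in $k$.
\item[(b)] If the gates are also monotone, then the distance from satisfying the formula can be estimated up to $\epsilon$ within the same bound.
\item[(c)] And/Or formulas of any arity have a test with $\epsilon^{O(\log\epsilon)}$ queries.
\item[(d)] There are $4$-valued formulas of depth $h$, built from one binary gate, for which a test needs $\Omega(h)$ non-adaptive or $\Omega(\log h)$ adaptive queries. There are also such $5$-valued formulas with a monotone gate and a monotone acceptance condition.
\end{itemize}
Their proof, the only one known to us, brings the formula into a normal form and then analyzes three algorithms and two counterexamples. Parts (a) and (b) rest on a division of the children of each gate into heavy and light ones, with a confidence parameter carried through the recursion. Part (c) rests on a structural study of ``critical'' vertices. Here we prove the theorem without these tools. After the definitions in Section~\ref{sec:prelim}, the proof consists of three independent arguments.

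Section~\ref{sec:general} proves (a) and (b) together. Its algorithm evaluates the natural recurrence for the distance by sampling, and the analysis follows only the expected output. The key point is that an error of $\beta$ at the inputs of a Boolean gate shrinks to $\beta-\beta^2/2k$ at its output, unless the gate splits as a conjunction. From~\cite{FGL} we keep the ideas of splitting off an input whose value is forced, of sampling a conjunct in proportion to its size, and of minimizing over the ways to satisfy a gate. The truncated recursion is in the style of the sparse sampling of Kearns, Mansour and Ng~\cite{KMN}.

Section~\ref{sec:andor} proves (c), with $O(\epsilon^{-2})$ queries. We give a procedure that makes at most one query in expectation, and that detects an assignment at distance $\delta$ with probability at least $\delta^2$. As in the proximity oblivious tests of Goldreich and Ron~\cite{GR}, it does not depend on $\epsilon$. At an Or gate it uses a weighted version of the Bernoulli race of Dughmi, Hartline, Kleinberg and Niazadeh~\cite{DHKN}.

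Section~\ref{sec:untest} proves (d). The method, which hides a random level of the tree and counts lowest common ancestors, is that of~\cite{FGL}. What is new is the gate and the pair of patterns that we hide. They let one construction serve for both claims in (d), and they show that three letters already suffice.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas, distances and tests}

A {\em read-once formula} $\Phi$ over an alphabet $\Sigma$ is a rooted tree whose leaves carry constants or distinct variables, and in which a vertex with $m$ ordered children carries a {\em gate} $f:\Sigma^m\to\Sigma$. Its {\em size} $|\Phi|$ is the number of variables. An {\em assignment} $\sigma$ of letters to the variables determines a value at every vertex, and $\sigma(\Phi)$ denotes the value at the root. We write $\SAT(\Phi)$ for the set of assignments for which $\sigma(\Phi)$ meets a given {\em acceptance condition}. For {\em Boolean} formulas $\Sigma=\{0,1\}$ and the condition is $\sigma(\Phi)=1$.

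The {\em distance} $\delta(\Phi)$ of $\sigma$ is the least fraction of the variables of $\Phi$ whose values must be changed to reach $\SAT(\Phi)$. The assignment $\sigma$ is fixed during any run of an algorithm, so we omit it from this notation. Throughout, $0<\epsilon\le1$ and $k\ge2$.

\begin{definition}
Consider a randomized algorithm that knows $\Phi$ and makes at most $q$ queries to $\sigma$. It is an {\em $(\epsilon,q)$-test} if it accepts with probability at least $2/3$ when $\delta(\Phi)=0$, and rejects with probability at least $2/3$ when $\delta(\Phi)\ge\epsilon$. The test is {\em $1$-sided} if the first probability is $1$. The algorithm is an {\em $(\epsilon,q)$-estimator} if with probability at least $2/3$ it outputs a number $\eta$ with $|\eta-\delta(\Phi)|<\epsilon$. It is {\em non-adaptive} if its queries do not depend on the answers it receives.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
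The following statements hold.
\begin{itemize}
\item Every Boolean read-once formula with gates of arity at most $k$ has an $(\epsilon,q)$-estimator and a $1$-sided $(\epsilon,q)$-test, both non-adaptive, with $q=(k/\epsilon)^{O(k/\epsilon)}$ (Theorem~\ref{thm:general}).
\item Every read-once formula with And/Or gates of any arity has a $1$-sided $(\epsilon,q)$-test with $q=O(\epsilon^{-2})$ (Theorem~\ref{thm:andor}).
\item For every $s\ge3$ there is a monotone binary gate on $\{0,\dots,s-1\}$ such that, for the full binary tree $\Phi$ of depth $h$ made of this gate and for $\epsilon\le1/8$, every non-adaptive $(\epsilon,q)$-test has $q=\Omega(h)$ and every $(\epsilon,q)$-test has $q=\Omega(\log h)$. This holds both for the acceptance condition $\sigma(\Phi)=1$ and for the monotone condition $\sigma(\Phi)\ge1$ (Theorem~\ref{thm:untest}).
\end{itemize}
\end{theorem}

The first item contains (a) and (b), the second contains (c), and the third, with $s=4$ and $s=5$, contains (d). Two comments complete the comparison. The main theorem of~\cite{FGL} words (d) as the absence of tests with $O(h)$ and $O(\log h)$ queries; the results that it cites for this are the $\Omega$ bounds stated above. Also, the And/Or algorithm of~\cite{FGL} is non-adaptive, although their main theorem does not claim this, and ours is adaptive.

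\subsection{Simplifying a Boolean formula}

We allow the leaves of a Boolean formula to be {\em literals}, that is, variables or their negations. We write $\Phi^1=\Phi$, and $\Phi^0$ for the result of negating the top gate (or the literal) of $\Phi$.

Call $\Phi$ {\em reduced} if it is satisfiable and none of its strict sub-formulas computes a constant function. It suffices to treat reduced formulas. Indeed, a constant formula needs no queries. In any other formula we delete the maximal constant sub-formulas and fix the corresponding inputs of their parents. If $n'$ of the $n$ variables remain, then all distances are multiplied by $n/n'\ge1$. Hence a test for the new formula is a test for the old one, and so is an estimator once its output is multiplied by $n'/n$.

Let $\Phi=f(\Phi_1,\dots,\Phi_m)$ be reduced. The {\em weight} of $\Phi_i$ is $w_i=|\Phi_i|/|\Phi|$, so that $\sum_iw_i=1$. Every $\Phi_i^a$ with $a\in\{0,1\}$ is reduced, and in particular $\delta(\Phi_i^a)\le1$. Since the $\Phi_i$ have disjoint sets of variables,
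\begin{equation}\label{eq:rec}
\delta(\Phi)=\min_{x\in f^{-1}(1)}\ \sum_{i=1}^m w_i\,\delta(\Phi_i^{x_i}).
\end{equation}

\section{Upper Bound for Bounded Arity Formulas}\label{sec:general}

Let $\Phi=f(\Phi_1,\dots,\Phi_m)$ be reduced, with gates of arity at most $k$. Order the inputs of $f$ so that $\Phi_1$ is a largest one; then $w_1\ge1/k$. We say that $\Phi$ {\em splits} if all $x\in f^{-1}(1)$ have the same first coordinate $a$. In that case $\Phi$ is equivalent to $\Phi_1^a\wedge\Phi'$, where $\Phi'=f(a,\Phi_2,\dots,\Phi_m)$ is again reduced, and
\begin{equation}\label{eq:split}
\delta(\Phi)=w_1\,\delta(\Phi_1^a)+(1-w_1)\,\delta(\Phi').
\end{equation}
(If $m=1$ then $w_1=1$ and $\Phi'$ plays no role.) For an array $y=(y_i^a)$ of real numbers, indexed by $1\le i\le m$ and $a\in\{0,1\}$, put
\[
F(y)=\min_{x\in f^{-1}(1)}\ \sum_{i=1}^m w_i\,y_i^{x_i}.
\]
Algorithm~\ref{alg:est} follows (\ref{eq:split}) when it can and (\ref{eq:rec}) otherwise. Only the second kind of step uses up its integer budget $t\ge1$.

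\begin{algorithm}[H]
\caption{$\Est(\Phi,t)$, with output in $[0,1]$}\label{alg:est}
\begin{algorithmic}[1]
\STATE {\bf if} $t\le4k$ {\bf then return} $0$\label{line:stop}
\STATE {\bf if} $\Phi$ is a literal {\bf then return} $1-\sigma(\Phi)$\label{line:leaf}
\STATE {\bf if} $\Phi$ splits {\bf then return} $\Est(\Phi_1^a,t)$ with probability $w_1$, and $\Est(\Phi',t)$ otherwise\label{line:split}
\STATE {\bf for all} $i$ and $a$, let $Y_i^a$ be the average of $t^4$ independent runs of $\Est(\Phi_i^a,t-1)$
\RETURN $F(Y)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:general}
Let $\eta$ be the average of $\lceil3/\epsilon^2\rceil$ independent runs of $\Est(\Phi,\lceil8k/\epsilon\rceil)$. Outputting $\eta$ is a non-adaptive $(\epsilon,q)$-estimator with $q=(k/\epsilon)^{O(k/\epsilon)}$. Accepting if and only if $\eta=0$ is a $1$-sided $(\epsilon,q)$-test.
\end{theorem}

\begin{proof}
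The recursive calls do not depend on $\sigma$, so the algorithm is non-adaptive. A call with budget $t$ goes through a chain of single calls in Line~\ref{line:split}, and then makes either at most one query or at most $2kt^4$ calls with budget $t-1$. Hence it makes at most $(2kt^4)^t$ queries, which gives the bound on $q$.

By Lemma~\ref{lem:bias} below, $\delta(\Phi)-\epsilon/2\le\E[\eta]\le\delta(\Phi)$. A random variable in $[0,1]$ has variance at most $1/4$, so $\eta$ has variance at most $\epsilon^2/12$. By Chebyshev's inequality, $|\eta-\E[\eta]|<\epsilon/2$ with probability at least $2/3$. In this event $|\eta-\delta(\Phi)|<\epsilon$, and in particular $\eta>0$ if $\delta(\Phi)\ge\epsilon$. If $\delta(\Phi)=0$, then $\eta$ is non-negative with expectation $0$, so it is $0$ with probability $1$.
\end{proof}

We first show that a gate which does not split shrinks errors. There are two ways to satisfy such a gate: the one that looks cheapest, and one that does not touch the largest input. At least one of them accumulates noticeably less than the full error.

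\begin{lemma}\label{lem:shrink}
Suppose that $\Phi$ does not split, and let $0\le\beta\le1$. If $y_i^a\ge0$ and $\delta(\Phi_i^a)\le y_i^a+\beta$ for all $i$ and $a$, then
\[
\delta(\Phi)\le F(y)+\beta-\frac{\beta^2}{2k}.
\]
\end{lemma}

\begin{proof}
Let $z_i=\sigma(\Phi_i)$, so that $\delta(\Phi_i^{z_i})=0$. Let $x$ attain the minimum in $F(y)$, let $S=\{i:x_i\ne z_i\}$, and let $r=\sum_{i\notin S}w_i$. Using $x$ in (\ref{eq:rec}) gives
\begin{equation}\label{eq:first}
\delta(\Phi)\le\sum_{i\in S}w_i(y_i^{x_i}+\beta)\le F(y)+\beta-\beta r.
\end{equation}
Since $\Phi$ does not split, there is also some $x'\in f^{-1}(1)$ with $x'_1=z_1$. We use it in (\ref{eq:rec}). The term $i=1$ vanishes. For $i\in S$ the bit $x'_i$ is either $z_i$ or $x_i$, so $\delta(\Phi_i^{x'_i})\le y_i^{x_i}+\beta$. The terms with $i\notin S$ add up to at most $r$. Thus
\begin{equation}\label{eq:second}
\delta(\Phi)\le\sum_{i\in S\setminus\{1\}}w_i(y_i^{x_i}+\beta)+r\le F(y)+\beta-\frac\beta k+r.
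\end{equation}
If $r\ge\beta/2k$, the lemma follows from (\ref{eq:first}). Otherwise it follows from (\ref{eq:second}), as $\beta\ge\beta^2$.
\end{proof}

\begin{lemma}\label{lem:bias}
For every reduced $\Phi$ with gates of arity at most $k$ and every $t\ge1$,
\[
\delta(\Phi)-\frac{4k}{t}\ \le\ \E[\Est(\Phi,t)]\ \le\ \delta(\Phi).
\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $\Phi$, for all $t$ at once. The claim is clear if the algorithm returns in Line~\ref{line:stop} or Line~\ref{line:leaf}. If it returns in Line~\ref{line:split}, the claim follows from (\ref{eq:split}) and the induction hypothesis.

Otherwise, let $y_i^a=\E[Y_i^a]$ and $\beta=4k/(t-1)\le1$. By induction, $y_i^a\le\delta(\Phi_i^a)\le y_i^a+\beta$. The expectation of a minimum is at most the minimum of the expectations, so (\ref{eq:rec}) gives $\E[F(Y)]\le F(y)\le\delta(\Phi)$.

For the other direction, each $Y_i^a$ has standard deviation at most $1/(2t^2)$, and so
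\[
\E[F(Y)]\ \ge\ F(y)-\sum_{i,a}w_i\,\E|Y_i^a-y_i^a|\ \ge\ F(y)-\frac1{t^2}.
\]
Together with Lemma~\ref{lem:shrink} this gives
\[
\delta(\Phi)-\E[F(Y)]\ \le\ \frac{4k}{t-1}-\frac{8k}{(t-1)^2}+\frac1{t^2}\ \le\ \frac{4k}{t-1}-\frac{4k}{t(t-1)}\ =\ \frac{4k}{t}.\qedhere
\]
\end{proof}

\section{Quadratic Upper Bound for And/Or Formulas}\label{sec:andor}

Reducing an And/Or formula leaves an And/Or formula. By dropping gates with one input and replacing larger gates by binary trees, we may assume that every gate has exactly two inputs $\Phi_1$ and $\Phi_2$. Writing $\delta_i=\delta(\Phi_i)$, we have $\delta(\Phi)=w_1\delta_1+w_2\delta_2$ at an And gate, and $\delta(\Phi)=\min\{w_1\delta_1,w_2\delta_2\}$ at an Or gate.

Algorithm~\ref{alg:probe} returns $1$ when it has found proof that $\sigma$ does not satisfy $\Phi$. A {\em trial} consists of picking $i\in\{1,2\}$ with probability $w_i$ and running $\Probe(\Phi_i)$, all with fresh randomness. The trial is a {\em hit on $i$} if this run returns $1$. An Or gate needs a hit on each input. Waiting for a second hit may take long, but we only wait after a first hit, which is correspondingly rare.

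\begin{algorithm}[H]
\caption{$\Probe(\Phi)$, with output in $\{0,1\}$}\label{alg:probe}
\begin{algorithmic}[1]
\STATE {\bf if} $\Phi$ is a literal {\bf then return} $1-\sigma(\Phi)$
\STATE {\bf if} $\Phi=\Phi_1\vee\Phi_2$ {\bf then} with probability $1/2$ {\bf return} $0$
\STATE perform one trial; {\bf if} it is not a hit {\bf then return} $0$
\STATE {\bf if} $\Phi=\Phi_1\wedge\Phi_2$ {\bf then return} $1$
\STATE perform further trials until there is a second hit
\RETURN $1$ if the two hits were on different inputs, and $0$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:andor}
Every read-once And/Or formula has a $1$-sided $(\epsilon,6\lceil2/\epsilon^2\rceil)$-test.
\end{theorem}

\begin{proof}
Run $\Probe(\Phi)$ independently $N=\lceil2/\epsilon^2\rceil$ times, and reject if some run returns $1$. If the runs ask for more than $6N$ queries in total, stop and accept. By Lemma~\ref{lem:probe} below, a satisfying assignment is never rejected. Suppose that $\delta(\Phi)\ge\epsilon$. By the same lemma, the probability that all runs return $0$ is at most $(1-\epsilon^2)^N\le e^{-2}$, and by Markov's inequality the probability of exceeding $6N$ queries is at most $1/6$. The sum of the two is less than $1/3$.
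\end{proof}

\begin{lemma}\label{lem:probe}
$\Probe(\Phi)$ halts with probability $1$ and makes at most one query in expectation. The probability $p(\Phi)$ that it returns $1$ is zero if $\sigma$ satisfies $\Phi$, and is always at least $\delta(\Phi)^2$.
\end{lemma}

\begin{proof}
We use induction on $\Phi$, the case of a literal being clear. A trial is a hit on $i$ with probability $a_i=w_i\,p(\Phi_i)$. By induction, $a_i\ge w_i\delta_i^2$, with $a_i=0$ if $\sigma$ satisfies $\Phi_i$, and a trial makes at most one query in expectation.

At an And gate there is a single trial. We have $p(\Phi)=a_1+a_2$, which is zero if $\sigma$ satisfies $\Phi$, and by convexity
\[
p(\Phi)\ge w_1\delta_1^2+w_2\delta_2^2\ge\delta(\Phi)^2.
\]

At an Or gate let $P=a_1+a_2$. If $P=0$ there is at most one trial. Otherwise the wait for a second hit takes $1/P$ trials on average, so the expected number of trials is $\frac12(1+P\cdot\frac1P)=1$. Whether a given trial takes place is determined before it starts. Hence the expected number of queries is at most the expected number of trials, which is at most $1$.

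If $\sigma$ satisfies the Or gate, then one of its inputs is never hit, and $p(\Phi)=0$. Otherwise $\delta=\delta(\Phi)>0$, and $\delta\le w_i\delta_i$ gives $a_i\ge\delta^2/w_i$ for both $i$. A second hit falls on $i$ with probability $a_i/P$, independently of the first. Therefore
\[
p(\Phi)=\frac12\left(a_1\cdot\frac{a_2}{P}+a_2\cdot\frac{a_1}{P}\right)=\left(\frac1{a_1}+\frac1{a_2}\right)^{-1}\ge\left(\frac{w_1}{\delta^2}+\frac{w_2}{\delta^2}\right)^{-1}=\delta^2.\qedhere
\]
\end{proof}

The proof shows that $|\Phi|\,p(\Phi)$ obeys the parallel law for electrical conductance at And gates, and the series law at Or gates. This view of a formula as a network is classical; Jeffery and Kimmel~\cite{JK} use it for quantum formula evaluation.

\section{The Untestable Formulas}\label{sec:untest}

\subsection{The $3$-valued monotone formula}

\begin{definition}
The {\em averaging gate} on $\{0,1,2\}$ maps $(x,y)$ to $\lfloor(x+y)/2\rfloor$. On a larger alphabet $\{0,\dots,s-1\}$ it first replaces any input above $2$ by $2$. The {\em averaging formula} of depth $h\ge3$ is the full binary tree with $2^h$ variables at its leaves and this gate at all other vertices.
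\end{definition}

The gate is clearly monotone. Our hard assignments use only the letters $0$ and $2$. In any other assignment, replacing the letters above $2$ by $2$ does not change the value at the root, and does not increase the distance from a hard assignment. So we may assume that $s=3$. Note that the value of a vertex is then at most the average of the leaves below it.

\subsection{Two distributions}

Leaves have height $0$. Given $j\in\{0,\dots,h-3\}$, call the set of leaves below a vertex of height $j+3$ a {\em block}, and the set of leaves below a vertex of height $j$ a {\em segment}. Every block consists of eight segments.

\begin{definition}
A word $W\in\{0,2\}^8$ defines the following distribution over assignments. Choose $j\in\{0,\dots,h-3\}$ uniformly. Independently for every block, toss a fair coin to choose either $W$ or the word obtained from $W$ by exchanging $0$ and $2$. Fill the $i$th segment of the block with the $i$th letter of the chosen word. The distributions $D_Y$ and $D_N$ are those defined by
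\[
W_Y=0000\,2222\qquad\text{and}\qquad W_N=0002\,0222.
\]
\end{definition}

\begin{lemma}\label{lem:far}
Every assignment drawn from $D_Y$ gives the root the value $1$. In every assignment drawn from $D_N$, at least $1/8$ of the leaves must be changed to give the root a non-zero value.
\end{lemma}

\begin{proof}
Under $D_Y$ the two halves of a block evaluate to $0$ and $2$, so all vertices of height at least $j+3$ evaluate to $1$.

Under $D_N$ one half of each block has a $3/4$ fraction of zeros, and the other has a $1/4$ fraction. We prove by induction on the height that if a vertex $v$ of height at least $j+3$ is non-zero after some changes, then at least $1/8$ of its leaves were changed. Either some child of $v$ now has value $2$, or both children have value $1$.

In the first case all leaves of that child are now $2$, while at least a quarter of them were $0$. In the second case, if $v$ has height above $j+3$, we apply the induction hypothesis to both children. If $v$ has height $j+3$, then the average of the leaves of one child has risen from $1/2$ to at least $1$. This again takes changing a quarter of the leaves of that child.
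\end{proof}

\begin{lemma}\label{lem:close}
For any fixed set $Q$ of at most $q$ leaves, the restrictions of $D_Y$ and $D_N$ to $Q$ have variation distance at most $3q/(h-2)$.
\end{lemma}

\begin{proof}
The lowest common ancestors of pairs of distinct leaves of $Q$ are the branching vertices of a tree with at most $q$ leaves, so there are at most $q$ of them. Hence, with probability at least $1-3q/(h-2)$ over $j$, none of them has height $j+1$, $j+2$ or $j+3$. For such a $j$, the leaves of $Q$ in any one block lie in a single segment. They all receive the same letter, which is uniform in $\{0,2\}$ and independent of the other blocks. This holds whichever word $W$ is used.
\end{proof}

\subsection{Proving non-testability}

\begin{theorem}\label{thm:untest}
Let $\Phi$ be the averaging formula of depth $h$ over at least three letters, with the acceptance condition $\sigma(\Phi)=1$ or $\sigma(\Phi)\ge1$, and let $\epsilon\le1/8$. Every non-adaptive $(\epsilon,q)$-test has $q\ge(h-2)/9$, and every $(\epsilon,q)$-test has $2^q\ge(h-2)/9$.
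\end{theorem}

\begin{proof}
By Lemma~\ref{lem:far}, the acceptance probabilities of a test under $D_Y$ and $D_N$ differ by at least $1/3$. By averaging, we can fix its coins so that this remains true. A non-adaptive test then reads a fixed set of at most $q$ leaves, and Lemma~\ref{lem:close} gives $3q/(h-2)\ge1/3$. An adaptive test becomes, on inputs over $\{0,2\}$, a binary decision tree of depth at most $q$. This tree mentions fewer than $2^q$ variables, so the same argument applies with $2^q$ in place of $q$.
\end{proof}

\begin{remark}
The $4$-valued gate of~\cite{FGL} is, after renaming its letters, the exact average on $\{0,1,2\}$, with an absorbing failure letter as the output whenever the average is not an integer. Their lower bound for this gate holds for $\epsilon=1/4$, and the distributions above recover this constant too. Under $D_Y$ the root still evaluates to $1$. Under $D_N$ every half of a block has average $1/2$ or $3/2$, and a quarter of its leaves must change to make this an integer and avoid failure.
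\end{remark}

\end{document}
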